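\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{question*}{Question}
\newtheorem*{maintheorem*}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\ddiv}{\operatorname{div}}

\title{Metric tangent cones of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the stable degeneration and the metric tangent cone of a canonical complete intersection singularity can fail to be complete intersections in every dimension $n\geqslant 3$. For $n\geqslant 4$, this happens for isolated hypersurface singularities, and the embedding dimension of their tangent cones is not bounded by any polynomial in $n$.
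\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

Donaldson and Sun \cite{DonaldsonSun} proved that a singular point $x\in X$ of a limit of K\"ahler--Einstein Fano manifolds degenerates to its metric tangent cone in two steps:
$$
X\rightsquigarrow W\rightsquigarrow C.
$$
Both steps are now known to be algebraic, and they are defined for every klt singularity \cite{Li2018,Blum,Xu,LiXu,LiWangXu,XuZhuang2021,XuZhuang2025}; see \cite{XuZhuang2026} for a recent account. The \emph{stable degeneration} $W$ is the spectrum of the graded ring of the valuation that minimizes the normalized volume. The \emph{metric tangent cone} $C$ is the K-polystable degeneration of $W$.

These cones are hard to find, even for hypersurfaces. In the standard examples \cite{DonaldsonSun,LiLiu,CollinsSzekelyhidi}, one gets them by assigning weights to the coordinates and discarding some terms of the equation. For instance, if $k\geqslant 5$, then the tangent cone of $\{x_1^2+x_2^2+x_3^2+x_4^k=0\}$ is $\{x_1^2+x_2^2+x_3^2=0\}\subset\mathbb{A}^4$. In general, new coordinates may be needed, but one can still hope that each of them brings just one new equation.

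\begin{question*}
Suppose that a klt singularity $x\in X$ is a complete intersection. Are $W$ and $C$ complete intersections?
\end{question*}

The answer is positive for surfaces, since Du Val singularities are their own tangent cones. As far as we know, it has not been determined in higher dimensions. Our aim is to show that it is negative in all of them.

\begin{maintheorem*}
There exist isolated canonical singularities $x\in X$ of the following kinds:
\begin{enumerate}
\item for every $n\geqslant 3$, a complete intersection in $\mathbb{A}^{n+2}$ of dimension $n$ such that neither $W$ nor $C$ is a complete intersection;
\item for every $n\geqslant 4$, a hypersurface in $\mathbb{A}^{n+1}$ such that neither $W$ nor $C$ is a complete intersection;
\item for every $k\geqslant 2$ and $n\geqslant 4k^4$, a hypersurface in $\mathbb{A}^{n+1}$ such that $W$ and $C$ have embedding dimension at least $\binom{2k}{k}$.
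\end{enumerate}
\end{maintheorem*}

The last assertion comes from a general construction, Theorem~\ref{theorem:realization}. It says that every Gorenstein canonical cone that is a weighted degeneration of a smooth point appears as a transversal singularity on the stable degeneration of a hypersurface.

\begin{remark}
Our three-dimensional example has codimension $2$. We do not know whether the tangent cone of a three-dimensional \emph{hypersurface} singularity is always a complete intersection.
\end{remark}

The paper is organized as follows. Section~\ref{section:stable} collects the facts on normalized volumes that we need and reduces Main Theorem to the construction of possibly non-isolated examples. In Section~\ref{section:threefold}, we find a complete intersection 3-fold with toric stable degeneration, which gives (1). In Section~\ref{section:fourfold}, we deduce (2) from the geometry of binary cubics. Section~\ref{section:realization} contains the general construction. In Section~\ref{section:Schubert}, we apply it to Schubert divisors and obtain (3). All varieties are defined over $\mathbb{C}$.

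\section{Stable degenerations}
\label{section:stable}

\subsection{Normalized volume}
Let $x\in X$ be a klt singularity of dimension $n$, and let $\mathcal{O}$ be its local ring. For a real valuation $v$ centered at $x$, let $A_X(v)$ be its log discrepancy, let $\mathfrak{a}_t=\{f\in\mathcal{O}\ |\ v(f)\geqslant t\}$, and set
$$
\vol(v)=\lim_{t\to\infty}\frac{\dim\mathcal{O}/\mathfrak{a}_t}{t^n/n!},\qquad
\hvol(v)=A_X(v)^n\vol(v),\qquad
\gr_v\mathcal{O}=\bigoplus_t\mathfrak{a}_t/\mathfrak{a}_{>t}.
$$

\begin{theorem}[{\cite{Blum,Xu,LiXu,LiWangXu,XuZhuang2021,XuZhuang2025}}]
\label{theorem:known}
The following assertions hold.
\begin{enumerate}
\item The function $\hvol$ has a minimizer $v$. It is quasi-monomial and unique up to scaling.
\item The ring $\gr_v\mathcal{O}$ is finitely generated, and $W=\Spec(\gr_v\mathcal{O})$ with its grading is a K-semistable Fano cone of dimension $n$. In particular, $W$ is klt.
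\item Conversely, a quasi-monomial valuation is a minimizer if its graded ring is finitely generated and defines a K-semistable Fano cone.
\item The cone $W$ has a unique K-polystable equivariant degeneration $C$. If $X$ is a Gromov--Hausdorff limit of K\"ahler--Einstein Fano manifolds, then $C$ is its metric tangent cone at $x$.
\end{enumerate}
\end{theorem}

By uniqueness, the minimizer is invariant under every automorphism of $X$ that fixes $x$. If a torus acts on $X$ and fixes $x$, this implies that the value of $v$ on a function is the minimum of its values on the weight components of that function.

The degeneration $W\rightsquigarrow C$ is flat and takes the vertex to the vertex. Embedding dimension is upper semicontinuous, and being a complete intersection is an open condition in flat families. So it is enough to prove Main Theorem for $W$.

\subsection{Complete intersections}
Let $\mathfrak{m}$ be the maximal ideal of the origin in $\mathbb{C}[y]=\mathbb{C}[y_1,\ldots,y_e]$. We will detect non-complete intersections as follows.

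\begin{lemma}
\label{lemma:not-ci}
Let $J\subset\mathfrak{m}^2$ be an ideal. Suppose that $J$ contains three linearly independent quadratic forms that generate an ideal of height $2$. Then $\Spec(\mathbb{C}[y]/J)$ is not a complete intersection at the origin.
\end{lemma}

\begin{proof}
Since $\mathfrak{m}J\subset\mathfrak{m}^3$, these forms are part of a minimal system of generators of $J$ at the origin. For a complete intersection, every such system is a regular sequence.
\end{proof}

Give $y_1,\ldots,y_e$ positive real weights. For an ideal $I$, let $\ini(I)$ be the ideal generated by the lowest weight parts of its elements. It does not change if we replace $I$ by its localization or completion at $\mathfrak{m}$.

\begin{lemma}
\label{lemma:recognition}
Let $J\subset\mathbb{C}[y]$ be a weighted homogeneous prime ideal such that the cone $W=\Spec(\mathbb{C}[y]/J)$ is a K-semistable Fano cone of dimension $n$. Let $I\subset\mathfrak{m}$ be an ideal generated by $e-n$ elements such that $J\subset\ini(I)$. Then the germ $X$ defined by $I$ is a canonical complete intersection, and its stable degeneration is $W$.
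\end{lemma}

\begin{proof}
Let $\mathcal{O}$ be the local ring of $X$. Its graded ring for the weight filtration is $\mathbb{C}[y]/\ini(I)$. This filtration is linearly comparable with the $\mathfrak{m}$-adic one, so
$$
\dim\mathbb{C}[y]/\ini(I)=\dim\mathcal{O}\geqslant n.
$$
Since $J$ is prime, we get $\ini(I)=J$ and $\dim\mathcal{O}=n$. The graded ring is a domain, so the filtration is given by a valuation $v$. This valuation is quasi-monomial, because $\dim\gr_v\mathcal{O}=n$ gives equality in Abhyankar's inequality.

Choose finitely many elements of $I$ whose initial forms generate $J$. Approximating the weights by rational weights that give the same initial forms, we obtain a flat one-parameter degeneration of $X$ to $W$. So $X$ has rational singularities by \cite{Elkik}. It is Gorenstein, hence canonical. Now apply Theorem~\ref{theorem:known}(3).
\end{proof}

The next lemma allows us to raise the dimension and to isolate the singularity. Its second half is the usual finite determinacy argument, cf.\ the truncation results in \cite{HanLiuQi}.

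\begin{lemma}
\label{lemma:isolate}
Let $0\in X\subset\mathbb{A}^M$ be a canonical complete intersection of codimension $c\geqslant 1$ with stable degeneration $W$. Then, for every $l\geqslant 0$, there is a canonical complete intersection $0\in X'\subset\mathbb{A}^{M+l}$ of codimension $c$ that is smooth away from the origin and has stable degeneration $W\times\mathbb{A}^l$.
\end{lemma}

\begin{proof}
Set $n=M-c$. The minimizer on $X\times\mathbb{A}^1_s$ is invariant under scaling of $s$, so it has the form
$$
\sum g_is^i\mapsto\min_i\big(v'(g_i)+ib\big),
$$
where $b>0$ and $v'$ is a quasi-monomial valuation centered at $0\in X$. Its normalized volume is $(A_X(v')+b)^{n+1}\vol(v')/b$. The minimum of this expression over $b$ is a constant multiple of $\hvol(v')$. Thus $v'$ is the minimizer on $X$, and the stable degeneration of $X\times\mathbb{A}^1$ is $W\times\mathbb{A}^1$. Hence we may assume that $l=0$.

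Let $X=\{f_1=\cdots=f_c=0\}$, and let $v$ be the minimizer. Choose polynomials $h_1,\ldots,h_e$ that vanish at the origin, do not vanish identically on $X$, and whose classes generate $\gr_v\mathcal{O}$. We may assume that $h_1,\ldots,h_M$ are linear coordinates on $\mathbb{A}^M$. These polynomials embed $X$ into $\mathbb{A}^e$, with the ideal
$$
I=(f_1,\ldots,f_c,\ y_{M+1}-h_{M+1},\ldots,y_e-h_e).
$$
Give $y_i$ the weight $v(h_i)$, and let $J$ be the kernel of $\mathbb{C}[y]\to\gr_v\mathcal{O}$.

If $P\in J$ is homogeneous, then $v(P(h))$ is greater than the weight of $P$. So we can increase this value by subtracting from $P$ a homogeneous polynomial of larger weight, and we can repeat this step. By Izumi's inequality, $v$ defines the usual topology on $\mathcal{O}$. Hence the process gives an element of the completion of $I$ with initial form $P$. Thus $J\subset\ini(I)$.

Choose finitely many elements of $I$ whose initial forms generate $J$, and write them in terms of the generators of $I$ listed above. Let $N$ be large, and replace each $f_i$ by $f_i+g_i$, where $g_i$ is a general form of degree $N$ on $\mathbb{A}^M$. This does not change the initial forms of the chosen elements. By Lemma~\ref{lemma:recognition}, the new complete intersection is canonical and has stable degeneration $W$. By Bertini's theorem, it is smooth away from the origin.
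\end{proof}

\section{A complete intersection in $\mathbb{A}^5$}
\label{section:threefold}

Let $X$ be the 3-fold in $\mathbb{A}^5_{p,q,r,s,w}$ that is given by
\begin{equation}
\label{equation:threefold}
\left\{\aligned
&ps-wr=w^5,\\
&qr-ws=0.
\endaligned\right.
\end{equation}

\begin{theorem}
\label{theorem:threefold}
The singularity $0\in X$ is canonical. Its stable degeneration is toric and is not a complete intersection.
\end{theorem}

We start with the toric cone. Let $\Pi\subset\mathbb{R}^2_{\alpha,\beta}$ be the pentagon with vertices
$$
(0,0),\quad (6,0),\quad (6,1),\quad (5,2),\quad (0,2),
$$
and let $W$ be the Gorenstein toric 3-fold defined by the cone over $\Pi\times\{1\}$. Monomials on $W$ correspond to integral affine functions that are non-negative on $\Pi$. Let $g,p,r,s,q,w$ be the monomials that correspond to
\begin{equation}
\label{equation:weights}
\mathsf{g}=\alpha,\quad \mathsf{p}=\beta,\quad \mathsf{r}=6-\alpha,\quad \mathsf{s}=7-\alpha-\beta,\quad \mathsf{q}=2-\beta,\quad \mathsf{w}=1.
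\end{equation}
The first five functions define the edges of $\Pi$ in cyclic order, and their linear parts are the rays of a smooth complete fan. So the cone of monomials is subdivided into five unimodular cones, each spanned by $\mathsf{w}$ and two consecutive edge functions.

\begin{lemma}
\label{lemma:binomials}
The ideal $J$ of $W\subset\mathbb{A}^6_{g,p,q,r,s,w}$ is generated by
$$
pq-w^2,\quad ps-wr,\quad qr-ws,\quad gr-w^6,\quad gs-qw^5.
$$
The 3-fold $W$ is not a complete intersection at its vertex.
\end{lemma}

\begin{proof}
These binomials vanish on $W$ by \eqref{equation:weights}. They replace each product of two non-consecutive edge variables by a monomial of smaller degree in the edge variables. Hence every monomial reduces to a monomial in $w$ and two consecutive edge variables. Such monomials are linearly independent on $W$, which proves the first assertion. The first three binomials are, up to sign, the $2\times 2$ minors of
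$$
\begin{pmatrix}p&w&r\\ w&q&s\end{pmatrix}.
$$
They generate an ideal of height $2$, so Lemma~\ref{lemma:not-ci} applies.
\end{proof}

The minimizer on $W$ is torus-invariant. After scaling, it is given by an interior point $(\alpha,\beta)$ of $\Pi$, and the weights of the variables are the numbers \eqref{equation:weights}. With this grading, $W$ is K-semistable by Theorem~\ref{theorem:known}(2).

\begin{lemma}
\label{lemma:Reeb}
One has $\alpha>2$.
\end{lemma}

\begin{proof}
The toric valuation given by an interior point of $\Pi$ has log discrepancy $1$. As in \cite{MartelliSparksYau}, its volume can be read off from the subdivision into unimodular cones:
$$
\vol=\frac{1}{\mathsf{gp}}+\frac{1}{\mathsf{pr}}+\frac{1}{\mathsf{rs}}+\frac{1}{\mathsf{sq}}+\frac{1}{\mathsf{qg}}.
$$
At the minimizer, we therefore have
$$
0=\frac{\partial\vol}{\partial\alpha}=-\frac{1}{\alpha^2}\Big(\frac{1}{\mathsf{p}}+\frac{1}{\mathsf{q}}\Big)+\frac{1}{\mathsf{p}\mathsf{r}^2}+\frac{1}{\mathsf{q}\mathsf{s}^2}+\frac{1}{\mathsf{r}^2\mathsf{s}}+\frac{1}{\mathsf{r}\mathsf{s}^2}.
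$$
Suppose that $\alpha\leqslant 2$. Then $\mathsf{r}\geqslant 4$ and $\mathsf{s}\geqslant 3$. Since $\mathsf{p}+\mathsf{q}=2$, we have $1/\mathsf{p}+1/\mathsf{q}\geqslant 2$. So the right hand side is at most
$$
2\Big(\frac{1}{9}-\frac{1}{4}\Big)+\frac{1}{48}+\frac{1}{36}<0,
$$
which is a contradiction.
\end{proof}

The 3-fold $X$ is a homogeneous deformation of $W$ of the kind studied in \cite{Altmann}. Lemma~\ref{lemma:Reeb} says that this deformation adds only terms of higher weight.

\begin{proof}[Proof of Theorem~\ref{theorem:threefold}]
Embed $X$ into $\mathbb{A}^6$ by setting $g=pq-w^2$. Its ideal is
$$
I=(pq-w^2-g,\ ps-wr-w^5,\ qr-ws).
$$
The binomial $pq-w^2$ has weight $2<\alpha$, and $ps-wr$ has weight $7-\alpha<5$. So the initial forms of the three generators are the first three binomials in Lemma~\ref{lemma:binomials}. The other two binomials belong to $I$, because on $X$ we have
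\begin{align*}
gr&=p(qr)-w^2r=w(ps-wr)=w^6,\\
gs&=pqs-w(ws)=q(ps-wr)=qw^5.
\end{align*}
Thus $J\subset\ini(I)$. The theorem now follows from Lemmas~\ref{lemma:recognition} and \ref{lemma:binomials}.
\end{proof}

Together with Lemma~\ref{lemma:isolate}, this proves Main Theorem~(1).

\section{A hypersurface in $\mathbb{A}^5$}
\label{section:fourfold}

Identify $\mathbb{A}^4_{x_0,x_1,x_2,x_3}$ with the space of binary cubics, and let $\Delta$ be the discriminant, which is a quartic form. Set
$$
X=\big\{z^4=\Delta(x_0,x_1,x_2,x_3)\big\}\subset\mathbb{A}^5.
$$

\begin{theorem}
\label{theorem:fourfold}
The singularity $0\in X$ is canonical, and its stable degeneration is not a complete intersection.
\end{theorem}

We will not compute the minimizer. It is enough to know that it is symmetric and that it differs from the multiplicity valuation.

The group $\operatorname{SL}_2(\mathbb{C})$ has three orbits on $\mathbb{P}^3$. Their closures are $\mathbb{P}^3$, the surface $T=\{\Delta=0\}$, and a twisted cubic $\Gamma$. Write a monic cubic as $(\tau-x)^3+a(\tau-x)+b$. Then $x,a,b$ are coordinates on an affine chart of $\mathbb{P}^3$, in which
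$$
\Gamma=\{a=b=0\},\qquad T=\{4a^3+27b^2=0\}.
$$
So $T$ is not normal, and the log canonical threshold of $T$ in $\mathbb{P}^3$ is $\frac{5}{6}$.

Let $V\subset\mathbb{P}^4$ be the quartic 3-fold over which $X$ is a cone, and let $H$ be its hyperplane class. The projection $\pi\colon V\to\mathbb{P}^3$ is a cyclic cover of degree $4$ branched over $T$, and
$$
K_V=\pi^*\Big(K_{\mathbb{P}^3}+\frac{3}{4}T\Big)\sim -H.
$$
Since $\frac{3}{4}<\frac{5}{6}$, the 3-fold $V$ is a klt Fano variety. Hence $X$ is klt and Gorenstein, so it is canonical.

The valuation in the following lemma is the one that Ascher, DeVleming and Liu \cite{AscherDeVlemingLiu} use to destabilize the pair $(\mathbb{P}^3,cT)$ for $c>\frac{9}{13}$. A rough estimate is sufficient for us.

\begin{lemma}
\label{lemma:unstable}
The Fano 3-fold $V$ is not K-semistable.
\end{lemma}

\begin{proof}
Let $\nu$ be the monomial valuation with $\nu(x)=0$, $\nu(a)=2$, $\nu(b)=3$. Then $A_{\mathbb{P}^3}(\nu)=5$ and $\nu(T)=6$. So an extension $\widetilde{\nu}$ of $\nu$ to $V$ satisfies
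$$
A_V(\widetilde{\nu})=5-\frac{3}{4}\cdot 6=\frac{1}{2}.
$$

Write $\mathbb{P}^3=(\mathbb{P}^1)^3/\mathfrak{S}_3$. Then $\nu$ is the restriction of the order of vanishing along the small diagonal, and sections of $\mathcal{O}_{\mathbb{P}^3}(k)$ are symmetric sections of $\mathcal{O}(k,k,k)$. The conormal bundle of the diagonal is $\mathcal{O}_{\mathbb{P}^1}(-2)$ tensored with the two-dimensional irreducible representation of $\mathfrak{S}_3$. The invariants of degree $i$ of this representation form a space of dimension $\frac{i}{6}+O(1)$. Therefore, for $i\leqslant k$, passing from $\nu\geqslant i$ to $\nu\geqslant i+1$ imposes at most
$$
(3k-2i+1)\Big(\frac{i}{6}+O(1)\Big)
$$
linear conditions. Since $h^0(\mathcal{O}_{\mathbb{P}^3}(k))\sim k^3/6$, for $t\in[0,1]$ the asymptotic proportion of sections with $\nu\geqslant tk$ is at least
$$
1-\int_0^t(3-2u)u\,du=1-\frac{3}{2}t^2+\frac{2}{3}t^3.
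$$
The same bound holds for $\widetilde{\nu}$, because $H^0(V,kH)=\bigoplus_{i=0}^3z^iH^0(\mathcal{O}_{\mathbb{P}^3}(k-i))$. Integrating, we see that the expected vanishing order satisfies
$$
S_V(\widetilde{\nu})\geqslant\int_0^1\Big(1-\frac{3}{2}t^2+\frac{2}{3}t^3\Big)dt=\frac{2}{3}>A_V(\widetilde{\nu}).
$$
Thus $V$ is not K-semistable by the valuative criterion \cite{Fujita,Li2017}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:fourfold}]
Let $R$ be the coordinate ring of $X$, and let $v$ be the minimizer. By \cite{Li2017}, if the multiplicity valuation of a cone minimizes $\hvol$, then the base of the cone is K-semistable. So $v$ is not a multiple of the multiplicity valuation by Lemma~\ref{lemma:unstable}.

The valuation $v$ is invariant under $\operatorname{SL}_2(\mathbb{C})\times\mathbb{C}^*$. In particular, $\gr_vR$ is graded both by the degree and by $v$. Let $\mu$ be the minimum of $v$ on linear forms. For a non-zero homogeneous element $f\in R$, call the number
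$$
v(f)-\mu\deg(f)\geqslant 0
$$
its \emph{excess}. Homogeneous elements of positive excess span an $\operatorname{SL}_2(\mathbb{C})$-invariant prime ideal $\mathfrak{p}\subset R$. It is not zero by the previous paragraph, and it does not contain all linear forms. The part of $\gr_vR$ of excess zero is $R/\mathfrak{p}$.

The ideal $\mathfrak{p}$ defines a proper irreducible invariant subvariety of $V$. Its image in $\mathbb{P}^3$ lies in $T$, so $z\in\mathfrak{p}$. Hence $R/\mathfrak{p}$ is the homogeneous coordinate ring of either $T$ or $\Gamma$. But $R/\mathfrak{p}$ is normal, being the zeroth piece of a grading on the normal domain $\gr_vR$. So it is the homogeneous coordinate ring of $\Gamma$.

The classes of $x_0,x_1,x_2,x_3$ are linearly independent elements of degree one in $\gr_vR$. Thus they are part of a minimal system of generators of this algebra. They satisfy the three quadratic equations of $\Gamma$, which generate an ideal of height $2$. Now apply Lemma~\ref{lemma:not-ci}.
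\end{proof}

Together with Lemma~\ref{lemma:isolate}, this proves Main Theorem~(2).

\section{Degenerations of smooth points}
\label{section:realization}

Let $\nu$ be an integer valued valuation of $\mathbb{C}[x_1,\ldots,x_m]$ centered at the origin. Suppose that its graded ring is finitely generated, and that
$$
Y=\Spec\big(\gr_\nu\mathbb{C}[x_1,\ldots,x_m]\big)
$$
has dimension $m$ and Gorenstein canonical singularities. The Rees algebra of $\nu$ gives a flat family over $\mathbb{A}^1$ with general fiber $\mathbb{A}^m$ and central fiber $Y$. Set $A=A_{\mathbb{A}^m}(\nu)$. This number is also the log discrepancy of the valuation on $Y$ given by the grading \cite{LiXu}.

Fix $\kappa>0$ such that the pair
\begin{equation}
\label{equation:kappa}
\Big(Y,\frac{\kappa}{d}\ddiv(h)\Big)
\end{equation}
is log canonical for every non-zero homogeneous function $h$ of degree $d>0$. Such $\kappa$ exists by the Izumi type inequality of \cite{Li2018}, which bounds the log canonical threshold of $h$ at a klt point from below by a constant divided by the order of $h$.

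\begin{theorem}
\label{theorem:realization}
Let $n\geqslant 2mA/\kappa$ be an integer, and let $j=n-m+1$. Then there is a polynomial $F$, with class $F_0$ in the graded ring of $\nu$, such that the hypersurface
$$
X=\big\{u_1\cdots u_j=F(x_1,\ldots,x_m)\big\}\subset\mathbb{A}^{n+1}
$$
is canonical, and its stable degeneration at the origin is
$$
W=\big\{u_1\cdots u_j=F_0\big\}\subset Y\times\mathbb{A}^j.
$$
In particular, $W$ contains an open subset isomorphic to $Y\times(\mathbb{C}^*)^{j-1}$.
\end{theorem}

Note that $\kappa\leqslant A$, so $j\geqslant m+1\geqslant 2$. It is well known that a klt Fano variety becomes K-stable after adding a general boundary that is close to being anticanonical, see for example \cite{BlumLiu}. In Theorem~\ref{theorem:realization}, the variables $u_1,\ldots,u_j$ play the role of such a boundary.

\subsection{The hypersurface}
For now, let $F$ be any non-zero polynomial with $F(0)=0$.

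\begin{lemma}
\label{lemma:canonical}
The hypersurface $X$ has canonical singularities.
\end{lemma}

\begin{proof}
At a singular point of $X$, the polynomial $F$ and at least two of the $u_i$ vanish. After changing local coordinates, the equation becomes $u_1\cdots u_l=F(x)$ with $l\geqslant 2$. Choose positive integral weights for which the initial form of $F$ at this point is a single term and has the same weight as $u_1\cdots u_l$. Then the germ degenerates to $\{u_1\cdots u_l=x^\gamma\}$ for some monomial $x^\gamma$. The latter hypersurface is irreducible, toric, and smooth in codimension one. So it is normal and has rational singularities. Now use \cite{Elkik} and the fact that $X$ is Gorenstein.
\end{proof}

The group $(\mathbb{C}^*)^{j-1}\rtimes\mathfrak{S}_j$ acts on $X$ by scaling and permuting the $u_i$. The weight decomposition of the coordinate ring is
\begin{equation}
\label{equation:decomposition}
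\mathbb{C}[X]=\bigoplus_{\gamma}\mathbb{C}[x_1,\ldots,x_m]\,u^\gamma,
\end{equation}
where $\gamma$ runs through the vectors in $\mathbb{Z}_{\geqslant 0}^j$ with at least one zero entry. For a quasi-monomial valuation $\nu'$ centered at $0\in\mathbb{A}^m$, set
\begin{equation}
\label{equation:extension}
\widetilde{\nu}'\Big(\sum g_\gamma u^\gamma\Big)=\min_\gamma\Big(\nu'(g_\gamma)+\frac{|\gamma|}{j}\nu'(F)\Big).
\end{equation}
This is the monomial extension of $\nu'$ to $\mathbb{C}(X)=\mathbb{C}(x_1,\ldots,x_m)(u_1,\ldots,u_{j-1})$ for which all the $u_i$ have the same value.

\begin{lemma}
\label{lemma:formula}
The minimizer on $X$ has the form \eqref{equation:extension}. For every $\nu'$ as above, one has
$$
\hvol(\widetilde{\nu}')=j^j\,\frac{A_{\mathbb{A}^m}(\nu')^n\vol(\nu')}{\nu'(F)^{n-m}}.
$$
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{equation:decomposition} and the invariance of the minimizer. Here we use that the restriction of a quasi-monomial valuation to a subfield is quasi-monomial.

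The canonical sheaf of $X$ is generated by
$$
dx_1\wedge\cdots\wedge dx_m\wedge\frac{du_1}{u_1}\wedge\cdots\wedge\frac{du_{j-1}}{u_{j-1}}.
$$
This gives $A_X(\widetilde{\nu}')=A_{\mathbb{A}^m}(\nu')$. Set $b=\nu'(F)/j$. The number of vectors $\gamma$ in \eqref{equation:decomposition} with $|\gamma|=s$ is asymptotic to $js^{j-2}/(j-2)!$. So the colength of the ideal $\{\widetilde{\nu}'\geqslant t\}$ is asymptotic to
$$
\int_0^{t/b}\frac{js^{j-2}}{(j-2)!}\cdot\frac{\vol(\nu')(t-bs)^m}{m!}\,ds=\frac{j\vol(\nu')}{b^{j-1}}\cdot\frac{t^n}{n!}.
$$
Since $j-1=n-m$, the formula follows.
\end{proof}

\subsection{The polynomial $F$}
Choose an integer $N\geqslant 2A$ such that the homogeneous functions of degree $N$ on $Y$ have no common zeroes away from the vertex. Let $F_0$ be a general such function, and let $F$ be a polynomial with $\nu(F)=N$ whose class is $F_0$.

\begin{lemma}
\label{lemma:lc}
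Let $\eta$ be a rational number with $0\leqslant\eta\leqslant\frac{\kappa}{2A}$, and let $g$ be a non-zero polynomial with $g(0)=0$. Then the pair
$$
\Big(\mathbb{A}^m,\ (1-\eta)\frac{A}{N}\ddiv(F)+\eta\frac{A}{\nu(g)}\ddiv(g)\Big)
$$
is log canonical at the origin.
\end{lemma}

\begin{proof}
Let $g_0$ be the class of $g$ in the graded ring, and set
$$
D_0=(1-\eta)\frac{A}{N}\ddiv(F_0)+\eta\frac{A}{\nu(g)}\ddiv(g_0).
$$
Then
$$
D_0\leqslant\frac{1}{2}\ddiv(F_0)+\frac{1}{2}\cdot\frac{\kappa}{\nu(g)}\ddiv(g_0).
$$
By Bertini's theorem, the pair $(Y,\ddiv(F_0))$ is log canonical away from the vertex. By \eqref{equation:kappa} and convexity, so is $(Y,D_0)$.

The log discrepancy of the grading valuation with respect to $(Y,D_0)$ is
$$
A-(1-\eta)A-\eta A=0.
$$
A graded pair that is log canonical away from the vertex is log canonical as soon as this log discrepancy is non-negative, see \cite{KollarSeifert} and \cite[\S 3.1]{KollarBook}. So $(Y,D_0)$ is log canonical. The Rees family degenerates our pair to $(Y,D_0)$ and takes the origin to the vertex. Hence the lemma follows from inversion of adjunction \cite{Kawakita}.
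\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:realization}]
Let us show that the extension $\widetilde{\nu}$ of $\nu$ given by \eqref{equation:extension} is the minimizer on $X$. By Lemma~\ref{lemma:formula}, it is enough to compare it with the valuations $\widetilde{\nu}'$. Scale $\nu'$ so that $A_{\mathbb{A}^m}(\nu')=A$, and set
$$
\eta=\frac{m}{n},\qquad \tau=\frac{\nu'(F)}{N},\qquad \sigma=\frac{1-(1-\eta)\tau}{\eta}.
$$
Our assumption on $n$ gives $\eta\leqslant\frac{\kappa}{2A}$. So Lemma~\ref{lemma:lc} implies that
$$
(1-\eta)\tau+\eta\frac{\nu'(g)}{\nu(g)}\leqslant 1
$$
for every non-zero polynomial $g$ with $g(0)=0$. This means that $\sigma>0$ and $\nu'(g)\leqslant\sigma\nu(g)$ for every polynomial $g$. Therefore $\vol(\nu')\geqslant\sigma^{-m}\vol(\nu)$. Using Lemma~\ref{lemma:formula} and the inequality between the arithmetic and geometric means, we get
$$
\frac{\hvol(\widetilde{\nu})}{\hvol(\widetilde{\nu}')}\leqslant\sigma^m\tau^{n-m}=\big(\sigma^\eta\tau^{1-\eta}\big)^n\leqslant\big(\eta\sigma+(1-\eta)\tau\big)^n=1.
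$$
Thus $\widetilde{\nu}$ is the minimizer. By \eqref{equation:decomposition}, its graded ring is
$$
\mathbb{C}[Y][u_1,\ldots,u_j]\big/(u_1\cdots u_j-F_0).
$$
On the open subset $\{u_2\cdots u_j\ne 0\}$, we can eliminate $u_1$. This gives the last assertion.
\end{proof}

\section{Schubert divisors}
\label{section:Schubert}

Fix $k\geqslant 2$, and set $m=k^2$. Let $\mathcal{R}$ be the homogeneous coordinate ring of $\operatorname{Gr}(k,2k)$ in its Pl\"ucker embedding. Give the Pl\"ucker coordinate $p_I$ the degree $2i-1$, where $i$ is the number of elements of $I$ that are greater than $k$. This is a grading of $\mathcal{R}$, since it is induced by a one-parameter subgroup of the torus that acts on the cone over the Grassmannian. The coordinate $t=p_{\{1,\ldots,k\}}$ has degree $-1$, and all other coordinates have positive degrees.

The quotient $\mathcal{R}/(t-1)$ is the polynomial ring in the entries of a $k\times k$ matrix, and $p_I$ maps to an $i\times i$ minor, up to sign. The images of the graded pieces $\mathcal{R}_d$ form a decreasing filtration of this polynomial ring. Its Rees algebra is $\mathcal{R}$, and its graded ring is $\mathcal{R}/(t)$.

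The ring $\mathcal{R}/(t)$ is the coordinate ring of the cone $Y$ over the Schubert divisor. It is a Gorenstein domain of dimension $m$ with rational singularities \cite{Hochster,KempfRamanathan}. Thus the filtration is given by a valuation $\nu$ that satisfies the assumptions of Section~\ref{section:realization}. The Pl\"ucker relations are quadratic, so the vertex of $Y$ has embedding dimension $\binom{2k}{k}-1$.

\begin{lemma}
\label{lemma:Schubert}
One can take $\kappa=1$, and one has $A\leqslant 2k^2$.
\end{lemma}

\begin{proof}
By \cite{GonciuleaLakshmibai}, the cone $Y$ degenerates to the Hibi toric variety $Y'$ of the distributive lattice of its Pl\"ucker coordinates. This degeneration preserves our grading. The variety $Y'$ is normal \cite{Hibi}. It is Gorenstein by \cite{Stanley1978}, because its coordinate ring is a Cohen--Macaulay domain with the same Hilbert series as $\mathbb{C}[Y]$.

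The Pl\"ucker coordinates on $Y'$ correspond to the vertices of an order polytope. The primitive affine functions that define the facets of an order polytope take only the values $0$ and $1$ at its vertices \cite{Stanley1986}. So each Pl\"ucker coordinate vanishes to order at most one along every toric divisor of $Y'$.

Let $h$ be a non-zero homogeneous function on $Y$ of degree $d>0$. Degenerate it to a function on $Y'$, and then to a monomial by a general one-parameter subgroup of the torus. This monomial has degree $d$, so it is a product of at most $d$ Pl\"ucker coordinates. Hence its log canonical threshold is at least $\frac{1}{d}$. By semicontinuity, the pair $(Y,\frac{1}{d}\ddiv(h))$ is log canonical at the vertex. Being graded, it is log canonical everywhere. So we can take $\kappa=1$.

An $i\times i$ minor has multiplicity $i$ at the origin, and the corresponding coordinate has degree $2i-1$. This implies that $\nu(g)\leqslant 2\ord_0(g)$ for every polynomial $g$. In particular, $\ord_0(F)\geqslant\frac{N}{2}$. By Lemma~\ref{lemma:lc} with $\eta=0$, the pair $(\mathbb{A}^m,\frac{A}{N}\ddiv(F))$ is log canonical at the origin. Blowing up the origin, we get $\frac{A}{2}\leqslant m=k^2$.
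\end{proof}

\begin{corollary}
\label{corollary:large}
For every $n\geqslant 4k^4$, there is a canonical hypersurface singularity of dimension $n$ whose stable degeneration has embedding dimension at least $\binom{2k}{k}$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lemma:Schubert}, we have $n\geqslant 2mA/\kappa$, so Theorem~\ref{theorem:realization} applies. The cone $W$ is a hypersurface in $Y\times\mathbb{A}^j$ with $j\geqslant 2$. Its embedding dimension is therefore at least
$$
\binom{2k}{k}-1+j-1\geqslant\binom{2k}{k}.\qedhere
$$
\end{proof}

Applying Lemma~\ref{lemma:isolate} with $l=0$, we obtain assertion (3). Main Theorem is proved.

\end{document}
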